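\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem A}
\newtheorem*{introCorA}{Corollary A.1}
\newtheorem*{introB}{Theorem B}
\newtheorem*{introCorB}{Corollary B.1}
\newtheorem*{introC}{Theorem C}

\newcommand{\ii}{\mathrm i}
\newcommand{\CC}{\mathbb C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Rea}{\operatorname{Re}}

\title{\bfseries Krein signatures and dominant masses\\ of relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moeckel asked whether every linearly stable relative equilibrium of the planar
Newtonian $N$-body problem has a dominant mass and comes from a nondegenerate
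minimum of the potential. We study both questions for every $N$ and all
positive masses when the Krein signatures are ordered, that is, when every mode
of negative energy is slower than every mode of positive energy. Such an
equilibrium is a nondegenerate minimum and satisfies an inequality that reduces
to Gascheau's criterion for $N=3$. If its out-of-plane frequencies are at most
$\sqrt{1.19}$ times the orbital frequency, then one mass exceeds the sum of all
the others. This bound is automatic when the signatures separate at or above
$0.9$ times the orbital frequency, and the mass ratio exceeds ten when they
separate at or above $0.995$. No constant depends on $N$. The proof rests on an
exact identity between the deformations $a^2$ and $|a|^2$ of an arbitrary planar
central configuration $a$.

We also prove a converse that is uniform in $N$. With no hypothesis on the
signatures, we show that near a collision-free dominant-mass limit the Morse
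index and nullity of a stable equilibrium add up to at most two. The
unrestricted dominant mass conjecture is not settled here.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

A relative equilibrium of the planar Newtonian $N$-body problem turns a central
configuration rigidly about its center of mass. It is the circular member of a
family of elliptic relative equilibria. Two questions of Moeckel
\cite[Problems 15 and 16]{ACS} organize the study of its linear stability. Must
a stable equilibrium contain a body that outweighs all the others together, say
by a factor of ten? Must its configuration be a nondegenerate minimum of the
potential at fixed moment of inertia?

The first question is the dominant mass conjecture. It holds for three bodies by
Gascheau's criterion \cite{Gas}. Hu and Wu \cite{HWfour} recently answered both
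questions for four bodies, using interval arithmetic. For general $N$, Roberts
\cite{Rob} used a trace inequality to prove that equal masses are unstable when
$N\ge24306$. On the second question, Hu and Sun \cite{HS} showed that linear
stability forces the Morse index and the nullity to be even. The parity law of
Hu and Wu \cite[Theorem A]{HW} extends odd-index instability to every
eccentricity at nondegenerate configurations.

A trace weights all bodies equally, so it says little about the large masses
when many small ones are present. We use the order of the Krein signatures
instead. An ordered spectrum yields inequalities between operators, and these
can be tested on a single deformation, weighted by mass. For the quadratic
deformation $a^2$, the test can be evaluated exactly at every central
configuration.

\subsection{Ordered signatures and the dominant mass}\label{subsec:ordered}

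Let $N\ge3$, and normalize the gravitational constant, the total mass and the
angular velocity to one. Identify the plane with $\CC$, and write $J$ for
multiplication by the imaginary unit. For a collision-free configuration
$a\in\CC^N$ and any $v\in\CC^N$, put $v_{ij}=v_i-v_j$, $r_{ij}=|a_{ij}|$,
$n_{ij}=a_{ij}/r_{ij}$, and
\begin{equation}\label{eq:AB}
 (Av)_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}\,v_{ij},\qquad
 (Bv)_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}\,n_{ij}^2\,\overline{v_{ij}} .
\end{equation}
We use the product $\langle v,w\rangle=\sum m_i\bar v_iw_i$ and write
$A[v]=\langle v,Av\rangle$. The configuration is central, with center of mass at
the origin, exactly when $Aa=a$. The essential shape space $W$ is the orthogonal
complement of $a$ and the constant vectors. It has complex dimension $d=N-2$,
and the linearized equation on it is
\begin{equation}\label{eq:lin}
 w''+2Jw'=Rw,\qquad R=1+\tfrac12A+\tfrac32B .
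\end{equation}
The real symmetric operator $R$ on $W$ is the constrained Hessian of the
potential. Its Morse index and nullity are those of the configuration.
Displacements out of the plane obey $\zeta''=-A\zeta$. We write $\nu^2\ge1$ for
the largest eigenvalue of $A$, so that $\nu$ is the largest \emph{vertical
frequency}.

The equilibrium is spectrally stable if all exponents of \eqref{eq:lin} have the
form $\pm\ii\omega$ with $\omega\ge0$. These numbers $\omega$ are its
\emph{frequencies}. Equation \eqref{eq:lin} conserves the energy
$\frac12(\norm{w'}^2-\Rea\langle w,Rw\rangle)$, whose sign on a mode is the
Krein signature. We call a spectrally stable equilibrium \emph{Krein-ordered at
$\omega_*>0$} if $\omega_*$ is not a frequency and the energy is
\begin{itemize}
\item negative definite on the real spectral subspace of the frequencies below
$\omega_*$, and
\item positive definite on that of the frequencies above $\omega_*$.
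\end{itemize}

Let $u$ and $f$ be the orthogonal projections onto $W$ of the vectors $(a_i^2)$
and $(|a_i|^2)$, respectively.

\begin{introA}[Dominant mass for ordered signatures]
Let a relative equilibrium of $N\ge3$ positive masses be Krein-ordered at
$\omega_*$.
\begin{enumerate}
\item The configuration is a nondegenerate local minimum, and
$\nu^2<2-\omega_*^2$. In particular $\omega_*<1$.
\item It satisfies
\begin{equation}\label{eq:gascheau}
 A[u]<\tfrac98\,\nu^2A[f].
\end{equation}
\item If $\nu^2\le1.19$, and in particular if $\omega_*\ge0.9$, then the largest
mass exceeds the sum of all the others.
\item One has $\sum_{i<j}m_im_j<7(1-\omega_*^2)$. If $\omega_*\ge0.995$, then
the largest mass exceeds ten times the sum of all the others.
\end{enumerate}
\end{introA}

No symmetry, genericity, or smallness of the masses is assumed. For the Lagrange
triangle, $\nu=1$ and \eqref{eq:gascheau} is exactly Gascheau's inequality
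$27\sum_{i<j}m_im_j<1$; see Section~\ref{subsec:lagrange}. Every triangle
satisfying it is Krein-ordered at $1/\sqrt2$, so part~(3) applies throughout
Gascheau's range. The same example shows that the linear order in part~(4) is
optimal.

The bound on $\nu$ in part~(3) also leaves room at Maxwell's threshold for large
rings. There the limiting terminal stiffness is $\operatorname{diag}(3-2t,4t)$
with $t=(13-4\sqrt{10})/18$ \cite[Theorem 1.2]{HWring}, which corresponds to
$\nu^2=1+2t\approx1.04$.

Call a spectrally stable equilibrium \emph{strongly stable} if the energy is
definite on the real generalized eigenspace of each frequency.

\begin{introCorA}[Continuation]
If one member of a continuous path of strongly stable relative equilibria is
Krein-ordered, then every member is. Hence every member is a nondegenerate local
minimum, and every member with $\nu^2\le1.19$ has a mass larger than the sum of
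the others.
\end{introCorA}

The passage from signatures to the index of a matrix pencil is standard; see
Barkwell and Lancaster \cite{BL} and Koll\'ar and Miller \cite{KM}. The
splitting of $R$ into its linear and antilinear parts is used for four bodies in
\cite{HWfour}. The new ingredients are the identity $Bu=Af$
(Lemma~\ref{lem:pair}) and the moment formula that converts it into a statement
about masses (Lemma~\ref{lem:moment}). On a centered regular polygon with at
least three vertices, $u$ and $f$ span the first Fourier mode of
\cite[Section 7]{HW}. The identity shows that part of this modal structure
survives with no symmetry.

\subsection{The converse and the dominant-mass limit}\label{subsec:converse}

Number the bodies $0,\dots,N-1$ with body $0$ the heaviest, and call the others
satellites. Define
\[
 \varepsilon=1-m_0,\qquad
 \tau_i=\sum_{j\ne0,i}\frac{m_j}{r_{ij}^3}\quad(i\ge1),\qquad
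 \tau=\varepsilon+\max_i\tau_i .
\]
Thus $\tau$ measures both the total satellite mass and the tides that the
satellites raise on one another.

\begin{introB}[The tidal parameter]
There is an absolute constant $C$ such that the following hold for every $N\ge3$
and all positive masses.
\begin{enumerate}
\item If the equilibrium is Krein-ordered at $\omega_*$, then
$\tau\le C(1-\omega_*^2)$.
\item If the configuration is a nondegenerate local minimum and $\omega>0$
satisfies $\omega^2(1-\omega^2)\ge C\tau$, then the equilibrium is linearly
stable and Krein-ordered at $\omega$.
\end{enumerate}
\end{introB}

Moeckel \cite{Moe} considered families in which the satellite masses tend to
zero and the configuration tends to a collision-free, nondegenerate coorbital
limit. He proved that such a family is eventually stable exactly when the limit
is a minimum. In these families $\tau\to0$, so part~(2) shows that the stable
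ones are eventually Krein-ordered at frequencies arbitrarily close to one. In
particular, Corollary~A.1 applies to every path issuing from them. Part~(2) is
uniform in $N$ and in the mass ratios, and it allows the satellites to cluster.

\begin{introCorB}[Ring shape and Maxwell's scaling]
There are absolute constants $c,C>0$ such that, whenever the equilibrium is
Krein-ordered at $\omega_*$ and $\eta=1-\omega_*^2\le c$,
\[
 |r_{0i}-1|\le C\eta\quad(i\ge1),\qquad
 \sum_{i\ge1}m_i^{1/3}\le C\eta^{1/3}.
\]
\end{introCorB}

For $n$ equal satellites, the second bound says that the central mass is at
least of order $n^3$ satellite masses. This is the order found by Maxwell for
the regular ring \cite{Max}.

Our last result treats the degenerate limits that Moeckel's theorem leaves out.
It makes no assumption on the signatures.

\begin{introC}[Morse index near a dominant-mass limit]
Fix $N\ge3$. Consider a sequence of spectrally stable relative equilibria with
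$\varepsilon\to0$ and $m_i/\varepsilon\to\mu_i>0$ for $i\ge1$, whose
configurations converge to a collision-free limit. Then eventually
\[
 \operatorname{index}R+\operatorname{nullity}R\le2 .
\]
Suppose also that the equilibria are linearly stable and that the limiting
satellites lie on a closed half-circle about the heavy body. Then the
configurations are eventually nondegenerate local minima.
\end{introC}

These results fall short of the full dominant mass conjecture. They give no
dominant mass for a stable equilibrium whose signatures interlace, or for an
ordered one with $1.19<\nu^2<2$. The factor ten is obtained only under the
stronger hypothesis of Theorem~A(4). Positive eccentricity is not treated.

\subsection{Organization of the paper}

Section~\ref{sec:pencil} turns ordered signatures into two operator
inequalities. Section~\ref{sec:quadratic} establishes the identities for $u$ and
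$f$, which hold at every central configuration. Section~\ref{sec:dominant}
combines them to prove Theorem~A and Corollary~A.1. Section~\ref{sec:tidal}
proves Theorem~B and Corollary~B.1, and Section~\ref{sec:limit} proves
Theorem~C.

\section{The frequency pencil and ordered signatures}\label{sec:pencil}

\subsection{The pencil and its index}

The Hessian of $|x|^{-1}$ at $x=rn$, with $|n|=1$, sends a displacement $v$ to
$r^{-3}(\frac12v+\frac32n^2\bar v)$. This gives the formula for $R$ in
\eqref{eq:lin}. With $c_{ij}=m_im_jr_{ij}^{-3}$, one has
\begin{equation}\label{eq:forms}
 \langle v,Aw\rangle=\sum_{i<j}c_{ij}\,\overline{v_{ij}}\,w_{ij},\qquad
 \langle v,Bw\rangle=\sum_{i<j}c_{ij}\,n_{ij}^2\,\overline{v_{ij}}\,\overline{w_{ij}} .
\end{equation}
Thus $A$ is Hermitian and nonnegative, while $B$ is antilinear and symmetric.
Both annihilate constants, and
\[
 Aa=Ba=a,\qquad A\bar a=\bar a .
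\]
Hence both preserve $W$ and the centered space $V=W\oplus\CC a$.

Regard $W$ as a real space of dimension $2d$, and complexify it with a second
imaginary unit $\ii$. Put
\[
 Z=\ii J,\qquad P(\omega)=\omega^2-2\omega Z+R .
\]
For real $\omega\ne0$, the function $w=\Rea(ze^{\ii\omega t})$ solves
\eqref{eq:lin} exactly when $P(\omega)z=0$. Its energy is then
\begin{equation}\label{eq:energy}
 \tfrac14(\omega^2z^*z-z^*Rz)=\tfrac\omega4\,z^*P'(\omega)z .
\end{equation}
The determinant of $P$ is an even polynomial of degree $4d$.

For arbitrary $z$, the same function can be written uniquely as
$w=e^{-\omega tJ}\alpha+e^{\omega tJ}\beta$ with $\alpha,\beta\in W$. Averaging
$\Rea\langle w,-w''-2Jw'+Rw\rangle$ over a period shows that
$\frac12z^*P(\omega)z$ equals
\begin{equation}\label{eq:p}
 \mathfrak p_\omega(\alpha,\beta)
 =(\omega-1)^2\norm\alpha^2+(\omega+1)^2\norm\beta^2
 +\tfrac12A[\alpha]+\tfrac12A[\beta]+3\Rea\langle\beta,B\alpha\rangle .
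\end{equation}
For $\omega>0$, this form is positive definite on $\{\alpha=0\}$. The negative
index $n(\omega)$ of the Hermitian matrix $P(\omega)$ is therefore at most $d$.

\begin{proposition}[Ordered signatures and maximal index]\label{prop:index}
The equilibrium is Krein-ordered at $\omega_*$ if and only if $R>0$ on $W$ and
$P(\omega_*)$ is nonsingular with index $d$. In that case it is linearly stable.
\end{proposition}

\begin{proof}
Suppose that it is ordered. The conserved energy is definite on two
complementary invariant subspaces, so the flow is bounded and all exponents are
semisimple. Moreover $\ker R=0$, since a kernel vector would give a mode of zero
frequency and zero energy. Hence the kernels of $P(\omega)$ at positive $\omega$
have total dimension $2d$.

Let $k_-$ and $k_+$ be the contributions from below and above $\omega_*$. By
\eqref{eq:energy}, $P'$ is negative definite on the former kernels and positive
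definite on the latter. Since $n(\omega)=0$ for large $\omega$, we get
\[
 n(0)+k_-=n(\omega_*)=k_+\le d,\qquad k_-+k_+=2d .
\]
Thus $k_-=k_+=d$ and $n(0)=0$.

Conversely, suppose that $R>0$ and that $P(\omega_*)$ is nonsingular with index
$d$. The index rises by $d$ on $(0,\omega_*)$ and falls by $d$ on
$(\omega_*,\infty)$. Its jump at a root is at most the kernel dimension, which
is at most the order of the root of $\det P$. There are at most $2d$ positive
roots, counted with order, so all these inequalities are equalities.

All roots are therefore real and semisimple. Equality of order and kernel
dimension makes $P'$ nondegenerate on each kernel. The jumps then show that it
is negative definite below $\omega_*$ and positive definite above. Modes of
different frequencies are orthogonal for the energy, so \eqref{eq:energy}
finishes the proof.
\end{proof}

\subsection{Two operator inequalities}

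\begin{lemma}[The vertical spectrum]\label{lem:vertical}
If the equilibrium is Krein-ordered at $\omega$, then $A<2-\omega^2$ on $W$.
\end{lemma}

\begin{proof}
Put $G=\omega^2+R$, so that $G\ge\omega^2$, and put $T=G^{-1/2}ZG^{-1/2}$. By
Proposition~\ref{prop:index}, the matrix $1-2\omega T$ has $d$ negative
eigenvalues. The spectrum of $T$ is symmetric about zero, because complex
conjugation sends $T$ to $-T$. As $T$ has size $2d$, all its eigenvalues exceed
$1/(2\omega)$ in modulus. The inequality $4\omega^2T^2>1$ is equivalent to
\[
 ZGZ<4\omega^2G^{-1}.
\]
In particular $G<4$. For $\omega^2\le g\le4$ one has
$4\omega^2/g\le4+\omega^2-g$, and hence $G+ZGZ<4+\omega^2$. Since $J$ commutes
with $A$ and anticommutes with $B$, the left side equals $2\omega^2+2+A$.
\end{proof}

\begin{lemma}[A lower bound for the antilinear part]\label{lem:antilinear}
Suppose that $\omega>0$, that $P(\omega)$ has index $d$, and that $A\le s$ on
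$W$. If $\alpha,h\in W$ satisfy $\alpha\ne0$ and $B\alpha=Ah$, then
\begin{equation}\label{eq:antilinear}
 A[\alpha]<\frac{9s^2}{(2\omega^2-2+s)^2+8s}\,A[h].
\end{equation}
\end{lemma}

\begin{proof}
A maximal negative subspace of $\mathfrak p_\omega$ has real dimension $2d$ and
meets $\{\alpha=0\}$ trivially. It therefore projects onto the whole first
factor. Choose $\beta$ with $\mathfrak p_\omega(\alpha,\beta)<0$.

Now use $\norm v^2\ge A[v]/s$ in \eqref{eq:p}, together with the
Cauchy--Schwarz inequality for $\langle\beta,B\alpha\rangle=\langle\beta,Ah\rangle$.
This gives
\[
 \frac{2(\omega-1)^2+s}{2s}A[\alpha]+\frac{2(\omega+1)^2+s}{2s}A[\beta]
 <3\sqrt{A[\beta]A[h]} .
\]
The arithmetic--geometric mean inequality yields
\[
 \bigl(2(\omega-1)^2+s\bigr)\bigl(2(\omega+1)^2+s\bigr)A[\alpha]<9s^2A[h].
\]
The product of the two brackets is $(2\omega^2-2+s)^2+8s$.
\end{proof}

\section{Quadratic deformations of a central configuration}\label{sec:quadratic}

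No stability is assumed in this section. Sums over pairs run over $i<j$, and $r$
stands for $r_{ij}$ inside them. Set
\[
 I=\norm a^2,\qquad \Sigma=\sum m_im_j,\qquad
 b=\sum_im_ia_i^2,\qquad t=\sum_im_i|a_i|^2a_i .
\]
The projections defined in the introduction are
\begin{equation}\label{eq:uf}
 u=a^2-b-\frac tI\,a,\qquad f=|a|^2-I-\frac{\bar t}I\,a ,
\end{equation}
where powers and moduli are taken componentwise. A monic quadratic polynomial
cannot vanish at three distinct points, so $u\ne0$. Put $X=\norm f^2$ and
$Y=I^2-|b|^2$. Then
\begin{equation}\label{eq:XY}
 X=\sum_im_i|a_i|^4-I^2-\frac{|t|^2}I,\qquad \norm u^2=X+Y .
\end{equation}
The number $Y$ is four times the Gram determinant of the vectors
$1,\Rea a,\operatorname{Im}a$. If $\Delta_{ijk}$ denotes the area of a triangle
of bodies, the Cauchy--Binet formula gives
\begin{equation}\label{eq:area}
 Y=16\sum_{i<j<k}m_im_jm_k\,\Delta_{ijk}^2\ge0 .
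\end{equation}

\subsection{An exact pair and its moments}

\begin{lemma}[The quadratic pair]\label{lem:pair}
At every planar central configuration, $Bu=Af$.
\end{lemma}

\begin{proof}
For each pair of bodies,
\[
 n_{ij}^2\,\overline{(a_i^2-a_j^2)}=a_{ij}(\bar a_i+\bar a_j)
 =\bigl(|a_i|^2-|a_j|^2\bigr)+\bigl(a_{ij}\bar a_i-a_i\overline{a_{ij}}\bigr).
\]
Multiply by $m_jr_{ij}^{-3}$ and sum over $j\ne i$. The last bracket contributes
$(Aa)_i\bar a_i-a_i\overline{(Aa)_i}$, which vanishes because $Aa=a$. Thus
$B(a^2)=A(|a|^2)$. Since $B$ is antilinear and $Ba=Aa$, the claim follows from
\eqref{eq:uf}.
\end{proof}

Introduce the stress form
\[
 S(v,w)=\sum m_im_j(r^{-3}-1)\,\overline{v_{ij}}\,w_{ij},\qquad S[v]=S(v,v).
\]
On centered vectors $S[v]=A[v]-\norm v^2$. The central configuration equation
says that
\begin{equation}\label{eq:stress}
 S(a,w)=0\qquad\text{for all }w\in\CC^N .
\end{equation}
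Taking $w=a$ gives $\sum m_im_j/r=\sum m_im_jr^2=I$. H\"older's inequality then
gives
\begin{equation}\label{eq:holder}
 \Sigma\le I^{2/3}I^{1/3}=I,\qquad \sum m_im_j\,r\le\sqrt{\Sigma I}\le I .
\end{equation}
Subtracting the two expressions for $I$ also shows that
\begin{equation}\label{eq:D}
 D:=\sum m_im_j(r^4-r)=\sum m_im_j(r^2-1)(r^2-r^{-1})
 \ge\sum m_im_j(r^2-1)^2 .
\end{equation}

\begin{lemma}[Moment formula]\label{lem:moment}
One has $S[u]+2S[f]=D$, and
\begin{equation}\label{eq:moment}
 A[u]+2A[f]-3X=D+Y=X+\frac{|t|^2}I+4I^2-\sum m_im_j\,r .
\end{equation}
\end{lemma}

\begin{proof}
Write $p=|a_i|^2$, $q=|a_j|^2$ and $\gamma=\Rea(\bar a_ia_j)$. Both sides of
\[
 4\Rea\bigl(\overline{a_{ij}}\,(|a|^2a)_{ij}\bigr)
 =r_{ij}^4+|a_i^2-a_j^2|^2+2\bigl(|a_i|^2-|a_j|^2\bigr)^2
\]
are equal to $4(p^2+q^2)-4\gamma(p+q)$. Multiply by $m_im_j(r^{-3}-1)$ and sum.
By \eqref{eq:stress} the left side sums to zero, so $S[a^2]+2S[|a|^2]=D$. Adding
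constants or multiples of $a$ does not change $S$. Hence $S[u]+2S[f]=D$, and
\eqref{eq:XY} gives the first equality in \eqref{eq:moment}.

Next expand $r_{ij}^4=(p+q-2\gamma)^2$ and use $\sum m_ia_i=0$ to obtain
\[
 \sum m_im_j\,r^4=\sum_im_i|a_i|^4+2I^2+|b|^2=X+\frac{|t|^2}I+4I^2-Y .
\]
This proves the second equality.
\end{proof}

\subsection{An inequality over triangles}

\begin{lemma}[Stress and area control the mass products]\label{lem:triangle}
One has $D+Y\ge\frac23\Sigma\,(X+Y)$.
\end{lemma}

\begin{proof}
For a triangle of bodies, let $\sigma_1$ and $\sigma_2$ be the first two
elementary symmetric functions of its three squared side lengths.

For any $j<k$, the vector $(a-a_j)(a-a_k)$ has projection $u$ onto $W$. Hence
$X+Y\le\sum_im_ir_{ij}^2r_{ik}^2$. Multiplying by $m_jm_k$ and summing gives
\begin{equation}\label{eq:upper}
 \Sigma\,(X+Y)\le\sum_{i<j<k}m_im_jm_k\,\sigma_2 .
\end{equation}

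Heron's formula reads $16\Delta^2=4\sigma_2-\sigma_1^2$, so
$\sigma_1\le2\sqrt{\sigma_2}$. It follows that
\[
 \sum_{\rm sides}(r^2-1)^2+16\Delta^2=2\sigma_2-2\sigma_1+3
 \ge\tfrac23\sigma_2+\tfrac13\bigl(2\sqrt{\sigma_2}-3\bigr)^2 .
\]
In \eqref{eq:D}, replace $m_im_j$ by the smaller weight
$m_im_j\sum_{k\ne i,j}m_k$, and add \eqref{eq:area}. We obtain
$D+Y\ge\frac23\sum_{i<j<k}m_im_jm_k\sigma_2$. Comparison with \eqref{eq:upper}
completes the proof.
\end{proof}

\section{Gascheau's inequality and the dominant mass}\label{sec:dominant}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
(1) Proposition~\ref{prop:index} gives $R>0$. We first exclude collinear
configurations. If $a$ is real, then $u=f$ is real. Three collinear points
cannot all be at mutual distance one, so $3S[f]=D>0$. Since
$R(Jf)=J(f-Af)$, the form of $R$ takes the negative value $-S[f]$ at $Jf$. This
is a contradiction.

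Therefore $\bar a\notin\CC a$, and the projection of $\bar a$ onto $W$ is an
eigenvector of $A$ with eigenvalue one. Hence $\nu^2$ is attained on $W$, and
Lemma~\ref{lem:vertical} gives $1\le\nu^2<2-\omega_*^2$.

(2) By Lemma~\ref{lem:pair}, we may apply Lemma~\ref{lem:antilinear} with
$\alpha=u$, $h=f$ and $s=\nu^2$. The denominator in \eqref{eq:antilinear} is at
least $8s$, which gives \eqref{eq:gascheau}. In particular $f\ne0$, so $X>0$.

(3) If $\nu^2\le1.19$, then \eqref{eq:gascheau} and $A[f]\le\nu^2X$ give
\[
 A[u]+2A[f]<\bigl(2+\tfrac98\nu^2\bigr)\nu^2X<3.98\,X<4X .
\]
By \eqref{eq:moment} and \eqref{eq:holder},
\[
 0>A[u]+2A[f]-4X\ge4I^2-\sum m_im_j\,r\ge4I^2-I .
\]
Thus $\Sigma\le I<\frac14$. The largest mass therefore satisfies
\begin{equation}\label{eq:largest}
 m_0\ge\sum_im_i^2=1-2\Sigma>\tfrac12 .
\end{equation}
If $\omega_*\ge0.9$, then part~(1) gives $\nu^2<1.19$.

(4) Put $\eta=1-\omega_*^2$. Since $\Sigma<\frac12$, we may assume
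$\eta\le\frac1{14}$. Apply Lemma~\ref{lem:antilinear} with $s=1+\eta$. The
denominator in \eqref{eq:antilinear} is now $(3+\eta)^2$. Using also
$A[f]\le(1+\eta)X$, we find
\[
 D+Y=A[u]+2A[f]-3X
 <\left(3\eta+\frac{4\eta(1+\eta)(3+2\eta)}{(3+\eta)^2}\right)X
 \le\tfrac92\,\eta X .
\]
Lemma~\ref{lem:triangle} yields $\Sigma<\frac{27}4\eta<7\eta$.

If $\omega_*\ge0.995$, then $m_0(1-m_0)\le\Sigma<0.07<10/121$. Together with
$m_0>\frac12$, this gives $m_0>10/11$.
\end{proof}

\begin{proof}[Proof of Corollary A.1]
Along the path, the frequencies and the spectral subspaces of isolated groups of
frequencies vary continuously. Definiteness of the energy on such a subspace is
an open condition, and the total signature of the energy is constant. The
largest frequency of negative energy and the smallest frequency of positive
energy are therefore continuous functions on the path. Strong stability prevents
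them from coinciding, so their order never changes. The remaining assertions
follow from Theorem~A.
\end{proof}

\subsection{The Lagrange triangle}\label{subsec:lagrange}

For the equilateral triangle, all sides equal one, $A=1$ on $W$, and $I=\Sigma$.
Formula \eqref{eq:area} gives $Y=3m_1m_2m_3$. The Gram determinant of
$1,a,a^2$ is a weighted Vandermonde determinant, so $I(X+Y)=m_1m_2m_3$. Hence
$Y=3\Sigma(X+Y)$. Inequality \eqref{eq:gascheau} reads $X+Y<\frac98X$, which is
equivalent to $27\Sigma<1$.

The frequencies solve $\omega^4-\omega^2+\frac{27}4\Sigma=0$. When $27\Sigma<1$,
this polynomial is negative at $\omega=1/\sqrt2$, and
Proposition~\ref{prop:index} shows that the triangle is ordered there. As
$\Sigma\to0$, the larger frequency satisfies
$1-\omega^2=\frac{27}4\Sigma+O(\Sigma^2)$. This proves the two claims about the
triangle made after Theorem~A.

\section{Tidal estimates uniform in the number of bodies}\label{sec:tidal}

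In this section $C$ denotes an absolute constant that may change from line to
line. For $i\ge1$, put
\[
 x_i=a_i-a_0,\qquad \rho_i=|x_i|,\qquad k_i=m_0\rho_i^{-3},\qquad
 F_i=\sum_{j\ne0,i}m_j\frac{a_{ij}}{r_{ij}^3},
\]
and let $g(\rho)=\rho-m_0\rho^{-2}$. The central configuration equation becomes
\begin{equation}\label{eq:helio}
 g(\rho_i)\frac{x_i}{\rho_i}=F_i-a_0,\qquad a_0=-\sum_{j\ge1}m_jx_j .
\end{equation}

\begin{lemma}[Distance from the heavy body]\label{lem:radius}
If $\varepsilon$ is below an absolute constant and all $\tau_i\le2$, then
$\frac12\le\rho_i\le2$ and
\[
 |\rho_i-1|+|k_i-1|+|g(\rho_i)|
 \le C\bigl(\varepsilon+\varepsilon^{1/3}\tau_i^{2/3}\bigr)\le C\tau .
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $|F_i|\le\varepsilon^{1/3}\tau_i^{2/3}$. Since
$g'\ge1$ and $g(1)=\varepsilon$, equation \eqref{eq:helio} gives
\[
 |\rho_i-1|\le|g(\rho_i)|+\varepsilon
 \le\varepsilon^{1/3}\tau_i^{2/3}+\varepsilon\max_j\rho_j+\varepsilon .
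\]
For small $\varepsilon$, taking the maximum over $i$ shows that
$|\rho_i-1|\le\frac12$. Substituting this back proves the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Put $\eta=1-\omega_*^2$. Testing $A\le1+\eta$ on the vector supported at
body $i$ gives
\[
 k_i+\tau_i\le1+\eta<2 .
\]
In particular $\tau\le3$, so we may assume that $\eta$ is small. Theorem~A(4)
and the first inequality in \eqref{eq:largest} give
$\varepsilon\le2\Sigma\le14\eta$. By Lemma~\ref{lem:radius},
\[
 \tau_i\le\eta+C\varepsilon+C\varepsilon^{1/3}\tau_i^{2/3}.
\]
Young's inequality absorbs the last term and leaves $\tau_i\le C\eta$.

(2) If the constant in the hypothesis is large enough, then $\tau$ is small,
$\omega<1$, and Lemma~\ref{lem:radius} applies. For $\alpha\in V$, put
$\xi_i=\alpha_i-\alpha_0$ and $|\xi|^2=\sum_{i\ge1}m_i|\xi_i|^2$. Then
$\norm\alpha^2\le|\xi|^2$, and
\[
 \sum_{1\le i<j}c_{ij}|\alpha_{ij}|^2
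 \le2\sum_{i\ge1}m_i\tau_i|\xi_i|^2\le2\tau|\xi|^2 .
\]
Let $p=(\omega-1)^2$, $q=(\omega+1)^2$ and $\kappa=3/(2q+1)\le1$. Define
$\beta\in V$ by
\[
 \beta_i-\beta_0=-\kappa\,n_{i0}^2\,\bar\xi_i .
\]
In \eqref{eq:forms}, the pair $(0,i)$ has weight $m_ik_i=m_i(1+O(\tau))$. The
satellite pairs contribute $O(\tau)|\xi|^2$, by the preceding estimate and
Cauchy--Schwarz. Hence
\begin{align*}
 \mathfrak p_\omega(\alpha,\beta)
 &\le\Bigl(p+q\kappa^2+\tfrac12(1+\kappa^2)-3\kappa+C\tau\Bigr)|\xi|^2\\
 &=\Bigl(-\frac{2\omega^2(1-\omega^2)}{2q+1}+C\tau\Bigr)|\xi|^2 .
\end{align*}
Since $2q+1\le9$, this is negative for $\alpha\ne0$ once the constant in the
hypothesis is large enough.

Thus $\mathfrak p_\omega$ has real index at least $2(N-1)$ on $V\times V$. It
splits orthogonally over $W\times W$ and $\CC a\times\CC a$, and its real index
on the second summand is at most two. On $W\times W$ it therefore has a negative
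subspace of real dimension $2d$, as well as the positive subspace $\{\alpha=0\}$
of the same dimension. So $P(\omega)$ is nonsingular with index $d$, and
Proposition~\ref{prop:index} applies.
\end{proof}

\begin{proof}[Proof of Corollary B.1]
Theorem~B(1) and Lemma~\ref{lem:radius} give the bound on the radii. For nonzero
$y,y'\in\CC$, one has
\[
 \left|\frac y{|y|^3}-\frac{y'}{|y'|^3}\right|
 \le C|y-y'|\bigl(|y|^{-3}+|y'|^{-3}\bigr).
\]
This follows from the mean value theorem if
$|y-y'|\le\frac12\max(|y|,|y'|)$, and from the triangle inequality otherwise.
The mutual attraction of satellites $i$ and $j$ contributes at most
$2\tau r_{ij}$ to $|F_i-F_j|$. Consequently $|F_i-F_j|\le C\tau r_{ij}$.

Subtract the equations \eqref{eq:helio} for $i$ and $j$. Using $g'\ge1$ and
Lemma~\ref{lem:radius}, we obtain
\[
 |\rho_i-\rho_j|\le|F_i-F_j|
 +|g(\rho_j)|\left|\frac{x_i}{\rho_i}-\frac{x_j}{\rho_j}\right|
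 \le C\tau r_{ij}\le\tfrac12r_{ij}.
\]
If $\vartheta_{ij}\in[0,\pi]$ is the angle between $x_i$ and $x_j$, it follows
that $r_{ij}\le4\vartheta_{ij}$. Also $m_j\le\tau r_{ij}^3$. Summing over
cyclically consecutive satellites gives
$\sum_{j\ge1}m_j^{1/3}\le8\pi\tau^{1/3}\le C\eta^{1/3}$.
\end{proof}

\section{The Morse index near a dominant-mass limit}\label{sec:limit}

Parametrize $v\in V$ by $v_i-v_0=(y_i+J\phi_i)x_i$ for $i\ge1$, with real $y_i$
and $\phi_i$. Thus $y$ is the radial part and $\phi$ the angular part. A dot and
a wedge denote the planar scalar and exterior products. The next formula appears
for four bodies in \cite[(2.14)--(2.15)]{HWfour}.

\begin{lemma}[The angular Hessian]\label{lem:angular}
If $y=0$, then
\[
 \Rea\langle v,Rv\rangle=\sum_{1\le i<j}m_im_j
 \left(\frac{3(x_i\wedge x_j)^2}{r_{ij}^5}+(1-r_{ij}^{-3})\,x_i\cdot x_j\right)
 (\phi_i-\phi_j)^2 .
\]
\end{lemma}

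\begin{proof}
By \eqref{eq:forms},
\begin{equation}\label{eq:rigid}
 \Rea\langle v,Rv\rangle=3\sum_{i<j}c_{ij}(n_{ij}\cdot v_{ij})^2-S[v].
\end{equation}
Set $x_0=0$ and $\phi_0=0$. Then
$|n_{ij}\cdot v_{ij}|=|\phi_i-\phi_j|\,|x_i\wedge x_j|/r_{ij}$, and
\[
 |v_{ij}|^2=a_{ij}\cdot(\phi^2x)_{ij}+(\phi_i-\phi_j)^2\,x_i\cdot x_j .
\]
The first term on the right drops out of $S[v]$ by \eqref{eq:stress}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The limit is collision-free, so $\tau=O(\varepsilon)$ and
$\rho_i=1+O(\varepsilon)$. Let $\theta_i$ be the limiting arguments of the
$x_i$, and put $\theta_{ij}=\theta_i-\theta_j$ and
$d_{ij}=2|\sin(\theta_{ij}/2)|$. By Lemma~\ref{lem:angular}, the angular block
of $R$, divided by $\varepsilon^2$, converges to
\[
 H[\phi]=\sum_{1\le i<j}\mu_i\mu_j
 \left(\frac{3+\cos\theta_{ij}}{2d_{ij}^3}+\cos\theta_{ij}\right)(\phi_i-\phi_j)^2 .
\]
This is the coorbital Hessian of \cite{Moe}. We regard $H$ as a symmetric
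operator for the weights $\mu_i$.

We first show that $H\ge0$, by the rescaling used in \cite{Moe}. By
\eqref{eq:rigid}, the radial block of $R$ is $\varepsilon(3+o(1))$ in these
weights, and its mixed block is $O(\varepsilon^2)$. The mass product and its
pairing with $J$ differ by $O(\varepsilon^2)$ from their diagonal parts
$\sum_{i\ge1}m_i\bar\xi_i\xi_i'$, where $\xi_i=v_i-v_0$.

Put $\omega=\sqrt\varepsilon\,s$ and $\phi=\psi/\sqrt\varepsilon$. In the
variables $(y,\psi)$, the pencil $P(\omega)/\varepsilon$ on $V$ converges,
locally uniformly in $s\in\CC$, to
\begin{equation}\label{eq:limit}
 \begin{pmatrix}3&2\ii s\\-2\ii s&s^2+H\end{pmatrix}.
\end{equation}
Its determinant is a nonzero multiple of $\det(H-s^2/3)$. The summand $\CC a$
contributes only the real roots $0,0,\pm1$, so spectral stability makes all
roots on $V$ real. By Hurwitz's theorem, $H$ has no negative eigenvalue.

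At $s=0$, the convergence to \eqref{eq:limit} shows that $R$ eventually has at
most $\dim\ker H$ nonpositive eigenvalues on $V$. One of these belongs to the
rotation $Ja$. Hence, on $W$,
\begin{equation}\label{eq:count}
 \operatorname{index}R+\operatorname{nullity}R\le\dim\ker H-1 .
\end{equation}

Define the real-linear map $\ell(\phi)=\sum_i\mu_i\phi_ie^{J\theta_i}\in\CC$,
and let
\[
 H_0[\phi]=H[\phi]+|\ell(\phi)|^2\ge0 .
\]
The added square cancels the terms $\cos\theta_{ij}$ off the diagonal. The
off-diagonal coefficients of $H_0$ are therefore
\[
 -\mu_i\mu_j\,\frac{3+\cos\theta_{ij}}{2d_{ij}^3}<0 .
\]
By the Perron--Frobenius theorem, $\ker H_0$ is either zero or spanned by a
vector with strictly positive entries. Since
$\ker H\cap\ker\ell\subset\ker H_0$, we get $\dim\ker H\le3$. Inequality
\eqref{eq:count} now proves the first assertion.

If $\dim\ker H=3$, then there are at least three satellites, and some strictly
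positive vector lies in $\ker\ell$. This is impossible for three or more
distinct points on a closed half-circle. Under the second hypothesis,
\eqref{eq:count} therefore bounds the sum of index and nullity by one. By the
theorem of Hu and Sun \cite{HS}, a linearly stable relative equilibrium has even
Morse index and even nullity. Both must vanish.
\end{proof}

\end{document}
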